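\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,indentfirst}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{rema}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\hfill$\square$\medskip}

\title{\textbf{A short proof of small data well-posedness for
higher-order nonlinear dispersive equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pilod's theorem that the equation
\[
\partial_tu+\partial_x^{2j+1}u=\sum_{0\le j_1+j_2\le 2j}
a_{j_1,j_2}\partial_x^{j_1}u\,\partial_x^{j_2}u
\]
is well posed for small data in weighted Besov and Sobolev spaces. It
rests on one linear estimate and one product estimate, both proved
here. Neither the Christ--Kiselev lemma nor the inhomogeneous
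smoothing theorem of Kenig, Ponce and Vega is invoked. The Besov and
Sobolev cases are treated together, and the argument also covers data
in $H^{2j}(\R)\cap L^2(\R;x^2dx)$.
\end{abstract}

\section{Introduction}

This note concerns the initial value problem (IVP)
\begin{equation}\label{ivp}
\left\{\begin{array}{l}
\partial_tu+\partial_x^{2j+1}u=\sum_{0\le j_1+j_2\le 2j}
a_{j_1,j_2}\partial_x^{j_1}u\,\partial_x^{j_2}u,\quad x,\,t\in\R,\\[2pt]
u(0)=\phi,
\end{array}\right.
\end{equation}
where $j\ge1$ is an integer, and the unknown $u$ and the constants
$a_{j_1,j_2}$ are real or complex.

Kenig, Ponce and Vega solved (\ref{ivp}), and its analogue with a
general polynomial nonlinearity, in weighted Sobolev spaces of high
order, first for small data \cite{KPV2} and then for large data
\cite{KPV3}. Pilod \cite{Pi} brought the regularity for small data down
to $2j+1/4$ derivatives, of which $1/4$ carry the weight. This is
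Theorem \ref{th1} below, and it is the result we reprove. He also
showed that the flow map cannot be $C^2$ in any unweighted space
$H^s(\R)$ when a term $u\partial_x^ku$ with $k>j$ is present. That part
of \cite{Pi} is independent and is not revisited here. For $j=1$, large
data results in other spaces were later obtained with gauge
transformations by Harrop-Griffiths \cite{HG} and by Hirayama,
Kinoshita and Okamoto \cite{HKO}.

The proof in \cite{Pi} imports three theorems: the smoothing effect
with a gain of $2j$ derivatives for the Duhamel term \cite{KPV3}, the
sharp $L^4_x$ maximal function estimate \cite{KR,KPV1}, and the version
of the Christ--Kiselev lemma \cite{CK} due to Molinet and Ribaud
\cite{MR}. Ten dyadic linear estimates are derived from them. A
contraction is then run with five seminorms in the Besov case, and again
with four more in the Sobolev case. Two observations remove most of
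this work.

The first is that, for an equation of odd order, all waves travel in
the same direction. At unit frequency the kernel $G$ of the linear group
therefore satisfies
\begin{equation}\label{idea}
\one_{\{t>0\}}G=\one_{\{(-1)^jx>0\}}G+\mbox{a rapidly decaying function}.
\end{equation}
The cutoff in time, which is the source of difficulty in Duhamel's
formula, becomes a cutoff in space, which is discarded on taking absolute
values. All the inhomogeneous estimates then follow at once from the
free ones.

The second is that, at frequency $N$, the weighted and unweighted norms
are the two halves of a single norm, with weight $N^{2j}+|x|$. One
application of H\"older's inequality in this norm bounds every
interaction, with a power of the lower frequency to spare. This gain
makes the summation trivial and independent of the Besov indices.

Several ideas are borrowed. The pairing of a smoothing norm with a
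maximal norm comes from \cite{KPV2}. Its dyadic form, and the use of a
norm with a parameter to propagate regularity, are as in \cite{Pi}. The
proof of Lemma \ref{free} is the classical one \cite{KR,KPV1}, at a
single frequency. Writing the wave emitted by a point source as a
truncated free wave plus a remainder is an idea of Bejenaru, Ionescu,
Kenig and Tataru \cite{BIKT} for the Schr\"odinger equation, used in one
dimension by Pornnopparath \cite{Po}. There it is carried out with the
space-time Fourier transform; here it reduces to the pointwise statement
(\ref{idea}). The length $N^{2j}$, which is the order of the distance
travelled in unit time, also underlies the spaces of \cite{HG} for $j=1$.

Section 2 fixes the notation and states the results. The linear
estimate is proved in Section 3, and the product estimate and the
theorems in Section 4.

\section{Statements of the results}

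\noindent\textbf{1. Some notations.} Constants implied by $\lesssim$
and $\sim$ may depend on $j$, on the $a_{j_1,j_2}$, on the regularity
index $s$ and on an upper bound for the time $T$, but never on a
frequency. The letters $K,L,M,N$ range over $\{1,2,4,\dots\}$. We write
$\langle r\rangle=1+|r|$ and $\kappa=(-1)^j$. The group
$U(t)=e^{-t\partial_x^{2j+1}}$ has symbol $e^{-i\kappa t\xi^{2j+1}}$,
and
\[
\D f(t)=\int_0^tU(t-t')f(t')\,dt'.
\]
In the mixed norms $L^p_xL^q_T$ and $L^q_TL^p_x$, time runs over
$[-T,T]$. The \emph{spectrum} of a function is the support of its
Fourier transform in $x$.

We use two textbook inequalities (see \cite[Chapter VIII]{St}). Van der
Corput's lemma states that
$|\int e^{i\Phi}a\,d\xi|\le C\mu^{-1/2}\|a'\|_{L^1}$ if $a$ is smooth
and supported in a compact interval on which $\Phi$ is smooth, real and
satisfies $|\Phi''|\ge\mu>0$. The Hardy--Littlewood--Sobolev inequality
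states that $\||x|^{-1/2}*h\|_{L^4(\R)}\le C\|h\|_{L^{4/3}(\R)}$.

\medskip
\noindent\textbf{2. Littlewood-Paley multipliers.} Let
$\chi\in C_0^\infty(\R)$ take values in $[0,1]$, equal $1$ on $[-1,1]$
and vanish outside $[-2,2]$. Let $P_1$ have symbol $\chi(\xi)$, and for
$N\ge2$ let $P_N$ have symbol $\chi(\xi/N)-\chi(2\xi/N)$. These symbols
are supported in
\[
\Omega_1=[-2,2],\qquad \Omega_N=\{N/2\le|\xi|\le2N\}\quad(N\ge2).
\]
To the frequency $N$ we attach the weight
\[
w_N(x)=N^{2j}+|x|.
\]

\begin{lemm}\label{bern}
In any mixed Lebesgue norm, and for $0\le a\le 2j$,
\[
\|w_LP_Nh\|\lesssim\|w_Lh\|,\qquad
\|w_L\partial_x^aP_Nh\|\lesssim N^a\|w_LP_Nh\|.
\]
\end{lemm}

\noindent\textbf{Proof.} Both $P_N$ and, on functions with spectrum in
$\Omega_N$, the operator $N^{-a}\partial_x^a$ are convolutions with
$Nk(N\cdot)$, where $k$ is one of finitely many Schwartz functions.
Apply Minkowski's inequality and
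$w_L(x)\le\langle y\rangle w_L(x-y)$. \fin

\noindent\textbf{3. Function spaces.} The Besov spaces
$\B_2^{s,q}(\R)$ and $\B_2^{s,q}(\R;x^2dx)$ are the completions of the
Schwartz class for the $\ell^q$ norms of the sequences
$N^s\|P_N\phi\|_{L^2}$ and $N^s\|xP_N\phi\|_{L^2}$, respectively. In
particular $\B_2^{s,2}(\R)=H^s(\R)$. For $s\ge2j$ and $1\le q\le2$ we put
\[
Z^{s,q}=\B_2^{s,q}(\R)\cap\B_2^{s-2j,q}(\R;x^2dx)\subset H^{2j}(\R),
\]
and we use the norms\footnote{The definition in \cite{Pi} includes one
more block, with symbol $\chi(\xi)-\chi(2\xi)$. By the proof of Lemma
\ref{bern} it is controlled by the blocks $N=1,2$, so $Z^{s,q}$ is
unchanged.}
\[
\|\phi\|_{Z^{s,q}}=\big\|N^{s-2j}\|w_NP_N\phi\|_{L^2}\big\|_{\ell^q_N},
\qquad
\|\phi\|_*=\sup_N\|w_NP_N\phi\|_{L^2}.
\]
Every $\phi\in L^2$ for which the first norm is finite belongs to
$Z^{s,q}$, as one sees by truncating and then mollifying $\widehat\phi$.

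For functions on $\R\times[-T,T]$, set
\begin{gather*}
\|h\|_{Y_N}=\|h\|_{L^\infty_TL^2_x}+N^j\|h\|_{L^\infty_xL^2_T}
+N^{-1/4}\|h\|_{L^4_xL^\infty_T},\\
c_N(u)=\|w_NP_Nu\|_{Y_N}.
\end{gather*}
Note that $\|h\|_{Y_N}$ depends only on $|h|$ and increases with it. The
solution space $X_T^{s,q}$ consists of the $u\in C([-T,T];Z^{s,q})$ for
which the first of the norms
\[
\|u\|_{X_T^{s,q}}=\big\|N^{s-2j}c_N(u)\big\|_{\ell^q_N},\qquad
\|u\|_{*,T}=\sup_Nc_N(u)
\]
is finite. It is a Banach space, continuously embedded in
$C([-T,T];Z^{s,q})$. Since $q<\infty$, a function with finite norm lies
in $X_T^{s,q}$ as soon as each $w_NP_Nu$ is in $C([-T,T];L^2)$.

Let $Q$ be the symmetric bilinear map for which $Q(u,u)$ is the
right-hand side of (\ref{ivp}). It is bounded from
$H^{2j}\times H^{2j}$ to $L^2$, because in each term one factor has at
most $j$ derivatives and so is bounded. For $u\in X_T^{s,q}$, the IVP
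(\ref{ivp}) is thus equivalent to
\begin{equation}\label{ie}
u=U(t)\phi+B(u,u),\qquad\mbox{where}\quad B(u,v)=\D Q(u,v).
\end{equation}

\noindent\textbf{4. Statements of the results.} The following statement
combines Theorems 1 and 2 of \cite{Pi}.\footnote{In the arXiv version,
the smallness condition of Theorem 1 is printed with the index $2j+9/4$.
The condition used here is weaker.}

\begin{theo}[Pilod]\label{th1}
Let $(s,q)=(2j+1/4,1)$, or let $s>2j+1/4$ and $q=2$. There is
$\delta>0$ with the following property. If $\phi\in Z^{s,q}$ and
\[
\beta:=\|\phi\|_{\B_2^{2j+1/4,1}}+\|\phi\|_{\B_2^{1/4,1}(x^2dx)}\le\delta,
\]
then (\ref{ivp}) has a unique solution in
$X_T^{s,q}\hookrightarrow C([-T,T];Z^{s,q})$, where
$T=T(\beta)\nearrow+\infty$ as $\beta\to0$. The flow map is smooth from
a neighborhood of the origin in $Z^{s,q}$ to $X_T^{s,q}$.
\end{theo}

It costs nothing to prove a little more.

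\begin{theo}\label{th2}
Let $s\ge2j$, $1\le q\le2$ and $T>0$. There is $\delta(T)>0$ such that,
for every $\phi$ in the open set
$\{\phi\in Z^{s,q}:\|\phi\|_*<\delta(T)\}$, the IVP (\ref{ivp}) has
exactly one solution in $X_T^{s,q}$. The flow map is analytic from this
set to $X_T^{s,q}$.
\end{theo}

\begin{coro}
For every integer $k\ge2j$, the IVP (\ref{ivp}) is locally well posed
for small data in the space defined by
$\|\phi\|_{H^k}+\sum_{l=0}^{k-2j}\|x\partial_x^l\phi\|_{L^2}<\infty$.
\end{coro}

\noindent\textbf{Proof.} By Plancherel's theorem,
$\|xP_N\phi-P_N(x\phi)\|_{L^2}\lesssim\|\widehat\phi\|_{L^2(\Omega_N)}$.
Hence $\|\phi\|_{Z^{k,2}}\sim\|\phi\|_{H^k}+\|x\phi\|_{H^{k-2j}}$, and by
Leibniz's rule the space in question is $Z^{k,2}$. \fin

For $k>2j$ this is Corollary 1 of \cite{Pi}.

\section{Linear estimates}

\noindent\textbf{1. Free waves at unit frequency.} Fix a real function
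$\rho\in C_0^\infty(\R)$ which is supported in $\{1/4\le|\xi|\le4\}$ and
equals $1$ on $\{1/2\le|\xi|\le2\}$. Define
\[
W\phi(\cdot,t)=U(t)(\rho\widehat\phi\,)^\vee,\qquad
G(x,t)=\frac1{2\pi}\int e^{i(x\xi-\kappa t\xi^{2j+1})}\rho(\xi)^2\,d\xi .
\]

\begin{lemm}\label{kernel}
We have $|G(x,t)|\lesssim|x|^{-1/2}$ everywhere, and
\begin{equation}\label{side}
|G(x,t)|\lesssim\langle x\rangle^{-2}\langle t\rangle^{-2}
\qquad\mbox{if}\quad\kappa xt\le0.
\end{equation}
\end{lemm}

\noindent\textbf{Proof.} The phase $\Phi$ has derivative
$\Phi'=x-(2j+1)\kappa t\xi^{2j}$, and its higher derivatives are $O(|t|)$
on the support of $\rho$. If $\kappa xt\le0$, or if
$|x|\ge2(2j+1)4^{2j}|t|$, then $|\Phi'|\gtrsim|x|+|t|$ there, and four
integrations by parts give $|G|\lesssim(1+|x|+|t|)^{-4}$. Otherwise
$|\Phi''|\gtrsim|t|\gtrsim|x|$, and van der Corput's lemma applies on
each half-line. \fin

\begin{lemm}\label{free}
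With time running over all of $\R$, we have
$\|W\phi\|_{Y_1}\lesssim\|\phi\|_{L^2}$.
\end{lemm}

\noindent\textbf{Proof.} The $L^\infty_tL^2_x$ bound is clear. For the
$L^\infty_xL^2_t$ bound, fix $x$, change variables to
$\tau=\xi^{2j+1}$, and use Plancherel's theorem in $t$; note that
$d\tau/d\xi\sim1$ on the support of $\rho$. Finally, $WW^*$ is
convolution with $G$ in $(x,t)$. For a test function $h$ and
$H(x)=\|h(x,\cdot)\|_{L^1_t}$, Lemma \ref{kernel} and the
Hardy--Littlewood--Sobolev inequality give
\[
\|W^*h\|_{L^2}^2\lesssim\iint\frac{H(x)H(y)}{|x-y|^{1/2}}\,dx\,dy
\lesssim\|h\|_{L^{4/3}_xL^1_t}^2 .
\]
The $L^4_xL^\infty_t$ bound follows by duality. \fin

\noindent\textbf{2. The linear estimate for phase localized functions.}

\begin{prop}\label{lin}
Let $\phi$, $f$ and $g$ have spectrum in $\Omega_N$, and let
$v=U(t)\phi+\D(f+g)$. Then
\begin{equation}\label{lin1}
\|wv\|_{Y_N}\lesssim\|w\phi\|_{L^2}+N^{-j}\|wf\|_{L^1_xL^2_T}
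+\|wg\|_{L^1_TL^2_x}
\end{equation}
for $w=1$ and for $w=w_N$. If the right-hand side is finite, then
$wv\in C([-T,T];L^2)$.
\end{prop}

\noindent\textbf{Proof.} By the symmetry $(x,t)\mapsto(-x,-t)$ we may
work on $[0,T]$, and we extend $f$ by zero to other times. We begin with
$w=1$. Since $|\D g(t)|\le\int_0^T|U(t)U(-t')g(t')|\,dt'$, the estimate
for $g$ follows from the one for $\phi$. So let $g=0$.

\smallskip
\emph{The case $N\ge2$.} Under the change of variables
$(x,t)\mapsto(Nx,N^{2j+1}t)$, every term of (\ref{lin1}) becomes
$N^{-1/2}$ times the same term with $N$ replaced by $1$. We may therefore
assume that the spectra lie in $\{1/2\le|\xi|\le2\}$ and estimate the
$Y_1$ norm, provided that our constants do not depend on $T$. Then
$U(t)\phi=W\phi$ is covered by Lemma \ref{free}, and
$\D f=(\one_{\{t>0\}}G)*f$. The two cutoffs $\one_{\{t>0\}}$ and
$\one_{\{\kappa x>0\}}$ differ only where $\kappa xt\le0$, so
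(\ref{side}) gives
\begin{equation}\label{swap}
\one_{\{t>0\}}G=\one_{\{\kappa x>0\}}G
+O\big(\langle x\rangle^{-2}\langle t\rangle^{-2}\big).
\end{equation}
For each $y$, the integral over all times is a free wave:
\begin{gather*}
\int G(x-y,t-t')f(y,t')\,dt'=W\phi_y(x,t),\\
\widehat{\phi_y}(\xi)=\rho(\xi)e^{-iy\xi}
\int e^{i\kappa t'\xi^{2j+1}}f(y,t')\,dt'.
\end{gather*}
Put also $b_y=\langle\cdot\rangle^{-2}*|f(y,\cdot)|$, a function of $t$.
We convolve (\ref{swap}) with $f$, integrate first in $t'$, and then
drop the factor $\one_{\{\kappa(x-y)>0\}}$. The result is
\begin{equation}\label{dom}
|\D f(x,t)|\lesssim\int\Big(|W\phi_y(x,t)|
+\langle x-y\rangle^{-2}b_y(t)\Big)\,dy .
\end{equation}
By Plancherel's theorem in the variable $\tau=\xi^{2j+1}$, and by
Young's inequality,
\[
\|\phi_y\|_{L^2}+\|b_y\|_{L^2}+\|b_y\|_{L^\infty}
\lesssim\|f(y,\cdot)\|_{L^2_t}.
\]
In view of Lemma \ref{free}, the integrand in (\ref{dom}) has $Y_1$ norm
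$\lesssim\|f(y,\cdot)\|_{L^2_t}$. Integrating in $y$ gives (\ref{lin1}).

\smallskip
\emph{The case $N=1$.} For $|t|\le T$, the kernel of the multiplier
$e^{-i\kappa t\xi^{2j+1}}\chi(\xi/2)$ is $O(\langle x\rangle^{-2})$.
Hence $|v|\lesssim\langle\cdot\rangle^{-2}*(|\phi|+\|f\|_{L^2_T})$. This
is a function of $x$ alone, and by Young's inequality its
$L^2\cap L^\infty$ norm is $\lesssim\|\phi\|_{L^2}+\|f\|_{L^1_xL^2_T}$.

\smallskip
\emph{The weight $w_N$.} Multiplication by $x$ does not enlarge the
spectrum. Also, a function in $L^1_xL^2_T$ with bounded spectrum lies in
$L^2_xL^2_T$, by Young's inequality. Thus $f+g$ and $x(f+g)$ belong to
$L^1_TL^2_x$. We may then differentiate Duhamel's formula for
$\widehat v$ in $\xi$, which shows that $v$ and $xv$ are in
$C([-T,T];L^2)$ and that
\[
xv=U(t)(x\phi)+\D\big(xf+xg+(2j+1)\partial_x^{2j}v\big).
\]
Apply the case $w=1$ to $N^{2j}v$ and to $xv$, and add. The extra term
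obeys $\|\partial_x^{2j}v\|_{L^1_TL^2_x}\lesssim N^{2j}\|v\|_{Y_N}$,
which has already been bounded. \fin

\section{Proof of Theorems \ref{th1} and \ref{th2}}

Fix $s\ge2j$, $1\le q\le2$ and $T>0$, and write $X=X_T^{s,q}$.

\begin{prop}\label{bil}
If $u,v\in X$, then $B(u,v)\in X$ and
\begin{align}
\|B(u,v)\|_{*,T}&\lesssim\|u\|_{*,T}\|v\|_{*,T},\label{bil1}\\
\|B(u,v)\|_X&\lesssim\|u\|_{*,T}\|v\|_X+\|u\|_X\|v\|_{*,T}.\label{bil2}
\end{align}
\end{prop}

\noindent\textbf{Proof.} Since $u,v\in C([-T,T];H^{2j})$, we can expand
$Q(u,v)$ in $C([-T,T];L^2)$ as the sum of the terms $F=Q(P_Mu,P_Nv)$. By
symmetry we consider $M\le N$. Then $P_KF=0$ unless $K\le4N$, in which
case $w_K\lesssim w_N$.

Let $p\in\{1,2\}$ and $1/r=1/p-1/4$. Direct integration gives
\[
\|w_M^{-1}\|_{L^r}\sim M^{-2j(1-1/r)}=M^{-j/2-j(p-1)}.
\]
By Lemma \ref{bern}, H\"older's inequality and $j\ge1$,
\begin{align}
\|w_KP_KF\|_{L^p_xL^2_T}
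&\lesssim N^{2j}\|w_M^{-1}\|_{L^r}\|w_MP_Mu\|_{L^4_xL^\infty_T}
\|w_NP_Nv\|_{L^\infty_xL^2_T}\nonumber\\
&\lesssim N^jM^{-j(p-1)}M^{-1/4}\,\|u\|_{*,T}\,c_N(v).\label{holder}
\end{align}
If $M\le N/8$, then $P_KF=0$ unless $K\sim N$, and we apply Proposition
\ref{lin} with $f=P_KF$ and (\ref{holder}) with $p=1$. If
$N/4\le M\le N$, we apply it with $g=P_KF$ and (\ref{holder}) with
$p=2$, using $L^2_xL^2_T\subset L^1_TL^2_x$. In both cases
\[
c_K(\D F)\lesssim M^{-1/4}\|u\|_{*,T}\,c_N(v).
\]
The sum of the factors $M^{-1/4}$ is $O(1)$ in the first case, where
$K\sim N$, and $O(N^{-1/4})$ in the second. So it is always
$O((K/N)^{1/4})$. Adding the symmetric terms, we obtain
\begin{equation}\label{key}
c_K(B(u,v))\lesssim\sum_{N\ge K/4}\Big(\frac KN\Big)^{1/4}
\big(\|u\|_{*,T}\,c_N(v)+c_N(u)\,\|v\|_{*,T}\big).
\end{equation}
Taking the supremum over $K$ gives (\ref{bil1}). Multiplying by
$K^{s-2j}$ and using Young's inequality for sequences gives
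(\ref{bil2}). Finally, $w_KP_KB(u,v)$ is the sum of an absolutely
convergent series in $C([-T,T];L^2)$, so $B(u,v)\in X$. \fin

\begin{rema}
The choice $p=2$ handles two high frequencies whose product has low
frequency. This interaction needs attention in the weighted norm. The
arXiv version of \cite{Pi} treats the weighted sum in the same way as the
unweighted one, but its coefficients $2^{(1/4-j)l}$ decrease, and their
sum over $l\le r$ is not $O(2^{(1/4-j)r})$.
\end{rema}

\noindent\textbf{Proof of Theorem \ref{th2}.} By Proposition \ref{lin},
the map $\phi\mapsto U(t)\phi$ is bounded from $Z^{s,q}$ to $X$. Choose
$A$ so that $\|U(t)\phi\|_{*,T}\le A\|\phi\|_*$ and
(\ref{bil1})--(\ref{bil2}) hold with constant $A$, on $[-T,T]$ and on
every smaller interval $[-\tau,\tau]$. Put $\delta(T)=1/(4A^2)$, and let
$\phi\in Z^{s,q}$ satisfy $\|\phi\|_*<\delta(T)$.

\smallskip
\emph{Existence.} For $\lambda>0$, the norm
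$\|u\|_{(\lambda)}=\|u\|_{*,T}+\lambda\|u\|_X$ is equivalent to that of
$X$, and
\[
\|B(u,v)\|_{(\lambda)}\le A\|u\|_{(\lambda)}\|v\|_{(\lambda)}.
\]
Take $\lambda$ so small that $R:=\|U(t)\phi\|_{(\lambda)}<1/(4A)$. The
right-hand side of (\ref{ie}) maps the ball
$\{\|u\|_{(\lambda)}\le2R\}$ into itself, with Lipschitz constant
$4AR<1$. Its fixed point $u$ is a solution, and
$\|u\|_{*,T}\le\|u\|_{(\lambda)}<1/(2A)$. The iteration stays real if the
data and the coefficients are real.

\smallskip
\emph{Uniqueness.} Let $v\in X$ be any solution with data $\phi$, and set
$m(\tau)=\|v\|_{*,\tau}$ for $0<\tau\le T$. Since $P_Nv$ and $xP_Nv$ have
bounded spectrum, $w_NP_Nv$ is continuous in time with values in
$L^2\cap L^\infty$. Its $Y_N$ norm on $[-\tau,\tau]$ is therefore
continuous in $\tau$ (use dominated convergence for the $L^4_x$ term),
and the limit as $\tau\to0$ is the same as for $w_NP_NU(t)\phi$. These
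norms tend to $0$ as $N\to\infty$, uniformly in $\tau$. Hence $m$ is
continuous and $m(0+)\le A\|\phi\|_*<1/(4A)$. By (\ref{ie}),
\[
m(\tau)<\frac1{4A}+Am(\tau)^2,
\]
so $m$ never takes the value $1/(2A)$. Thus $\|v\|_{*,T}<1/(2A)$. Now
$u-v=B(u+v,u-v)$ and $A\|u+v\|_{*,T}<1$, so (\ref{bil1}) forces $u=v$.

\smallskip
\emph{Analyticity.} The map $v\mapsto v-B(v,v)$ is a continuous
polynomial on $X$. Its derivative $I-2B(u,\cdot)$ at $u$ is invertible,
because $2A\|u\|_{(\lambda)}<1$. The analytic inverse function theorem
gives solutions of (\ref{ie}) that depend analytically on the data near
$\phi$. By uniqueness they coincide with those constructed above. \fin

\noindent\textbf{Proof of Theorem \ref{th1}.} We have
$\|\phi\|_*\le\beta$. Choose a sequence $\delta_n\searrow0$ with
$0<\delta_n<\delta(n)$ for $n=1,2,\dots$, and apply Theorem \ref{th2}
with $\delta=\delta_1$ and $T(\beta)=\max\{n:\beta\le\delta_n\}$. If
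$\beta=0$, any $T$ will do. \fin

\end{document}
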